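\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openq}[theorem]{Open Question}

\newcommand{\EJR}{\mathrm{EJR}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lany}{L_{\mathrm{any}}}
\newcommand{\Lord}{L_{\mathrm{ord}}}
\newcommand{\eps}{\varepsilon}

\title{Reconfiguring EJR Committees with Asymptotically Optimal Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two committees satisfying \emph{extended justified representation} (EJR) cannot always be transformed into each other by single swaps without losing some proportionality on the way. Dong, Frank, Peters, and Suksompong showed that the intermediate committees can be chosen to satisfy a $4$-approximation of EJR, and asked whether the factor can be lowered to their lower bound of $2$. We prove that the optimal factor tends to $2$ as the committee size $k$ grows: it lies between $2-4/\sqrt{k}$ and $2+7(\ln k/k)^{1/3}$. For every $k$, the factor $3$ is attained by a path that can be computed in polynomial time. Moreover, for all sufficiently large $k$, we obtain the exact factor $2$ if the two committees satisfy EJR+, or if cohesive groups are required to share slightly more candidates than usual. Whether the exact factor $2$ is attainable without these conditions remains open.
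\end{abstract}

\section{Introduction}

In approval-based multiwinner voting, a committee of $k$ candidates is selected from the approval ballots of $n$ voters \citep{LaSk23}. A standard way of asking for a proportional outcome is \emph{extended justified representation} (EJR), due to \citet{ABC17}. It demands that whenever $\ell n/k$ voters have $\ell$ approved candidates in common, one of these voters approves $\ell$ members of the committee.

A committee that is already in place often has to be changed gradually. \citet{CHS24} modeled this as a \emph{reconfiguration} problem in which one member is replaced at a time, and \citet{DFPS26} asked how much proportionality can be preserved during such a transition. They showed that some loss is unavoidable, and measured it with the relaxation $\alpha$-EJR, which protects only groups that are $\alpha$ times as large as EJR requires. This leads to the following question:
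\begin{quote}
\emph{What is the smallest $\alpha$ such that any two EJR committees are joined by a sequence of single swaps along which every committee satisfies $\alpha$-EJR?}
\end{quote}
For the weaker axiom of \emph{justified representation} (JR), which concerns only $\ell=1$, Dong \emph{et al.}\ proved that the answer is $2$. For EJR, they placed it between $2$ and $4$, and left open whether $2$ suffices. To our knowledge, their upper bound has not been improved since.

\subsection{Our Results}

In Section~\ref{sec:ejr}, we determine the answer asymptotically. Let $\alpha_k$ be the infimum of the factors that work for all instances with committee size $k$. We show that
\[
2-\frac{4}{\sqrt{k}}\;\le\;\alpha_k\;\le\;\min\left\{3,\;2+7\left(\frac{\ln k}{k}\right)^{1/3}\right\}.
\]
The upper bounds are our contribution (Theorems~\ref{thm:three} and~\ref{thm:main}), while the lower bound is a small adaptation of the example of Dong \emph{et al.} The factor $3$ is attained by a path of $O(k^2)$ swaps that can be found in polynomial time.

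The proofs remove the members of the initial committee one by one and repair the violations that appear. Repairs are cheap when violations with larger $\ell$ are treated first, but the removals may create violations in any order. Our main tool, Lemma~\ref{lem:sort}, shows that the repairs can be kept approximately sorted throughout the transition, at the price of only $o(k)$ spare seats.

In Section~\ref{sec:exact}, we remove the error term in two cases, for all sufficiently large $k$. First, any two committees satisfying the stronger axiom EJR+ are connected via $2$-EJR committees. Second, any two EJR committees are connected via committees that protect all groups of $2\ell n/k$ voters with $(1+o(1))\ell$ common candidates. The second result answers the question of Dong \emph{et al.}, for large $k$, under the literal wording of their definition of $2$-EJR, which asks for $2\ell$ common candidates. In both cases the factor $2$ is optimal. We do not prove that $\alpha_k\le 2$.

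\subsection{Related Work}

The closest work is that of \citet{DFPS26}. From it we take the plan of alternating removals with repairs, and the idea of charging a repair to those members of the violating group who were well represented initially. Treating violations in decreasing order of $\ell$, and bounding the number of repairs through voter payments, comes from the Greedy Justified Candidate Rule (GJCR) of \citet{BrPe23}. That approximate EJR can be satisfied with a fraction of the seats was shown by \citet{DBW25}.

\citet{DoPe26} recently studied reconfiguration with ordinal preferences. For the axioms rank-JR and rank-PJR+, they obtained an upper bound of $3$ and a lower bound of $2$ on the analogous factor. \citet{Sch26} and \citet{BBF26} considered the reconfiguration of Pareto-optimal and fractionally Pareto-optimal committees. Another line of work maintains proportionality with few changes while the election itself evolves \citep{DoPe25,KSS25}; in our setting, the election is fixed.

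\section{Preliminaries and Notation}

For a positive integer $t$, we write $[t]=\{1,\dots,t\}$.

\paragraph{Approval-Based Multiwinner Voting}
An \emph{instance} $(A,k)$ has a set $N$ of $n$ voters, a finite set $C$ of candidates, a ballot $A_v\subseteq C$ for each $v\in N$, and a committee size $k\le |C|$. We put $q=n/k$. A \emph{committee} is a set of exactly $k$ candidates, and a \emph{subcommittee} is a set of at most $k$ candidates. For $X\subseteq C$, let $u_v(X)=|A_v\cap X|$ and $N_X=\{v\in N\mid u_v(X)\ge1\}$. A \emph{group} is a nonempty set $G\subseteq N$, and its set of common candidates is $A(G)=\bigcap_{v\in G}A_v$. The group is \emph{$t$-large} if $|G|\ge tq$, and it is \emph{$\ell$-represented} by $X$ if $u_v(X)\ge\ell$ for some $v\in G$.

\paragraph{Proportionality Axioms}
Let $\alpha,\beta\ge1$. A set $X\subseteq C$ satisfies \emph{$(\alpha,\beta)$-EJR} if, for every positive integer $\ell$, it $\ell$-represents every $\alpha\ell$-large group $G$ with $|A(G)|\ge\beta\ell$. We write \emph{$\alpha$-EJR} for $(\alpha,1)$-EJR and \emph{EJR} for $1$-EJR. Restricting $\alpha$-EJR to $\ell=1$ gives \emph{$\alpha$-JR}. The set $X$ satisfies \emph{EJR+} if, for every positive integer $\ell$, it $\ell$-represents every $\ell$-large group $G$ with $A(G)\not\subseteq X$; this implies EJR. The sets of committees satisfying EJR and $\alpha$-EJR are denoted by $\EJR(A,k)$ and $\alpha$-$\EJR(A,k)$.

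In the arXiv version of \citet{DFPS26}, the definition of $\alpha$-EJR is worded so that it corresponds to $(\alpha,\alpha)$-EJR. Their proof of the factor $4$ uses only $\ell$ common candidates, and so it yields the stronger property $(4,1)$-EJR. We therefore reserve the name $\alpha$-EJR for the stronger property.

\begin{lemma}\label{lem:spread}
Let $G$ be a group and $j$ a positive integer. Suppose that $W$ satisfies EJR and $|A(G)|\ge j$, or that $W$ satisfies EJR+ and $A(G)\not\subseteq W$. Then fewer than $jq$ voters $v\in G$ have $u_v(W)<j$.
\end{lemma}
\begin{proof}
Otherwise, these voters form a $j$-large group that is not $j$-represented by $W$ and whose common candidates include $A(G)$.
\end{proof}

\paragraph{Claims and Runs}
A \emph{claim} is a triple $(c,G,\ell)$ consisting of a group $G$, a candidate $c\in A(G)$, and a \emph{level} $\ell\in[k]$. A set $X$ \emph{violates} this claim if $c\notin X$ and $X$ does not $\ell$-represent $G$. In that case, all subsets of $X$ violate it as well. Given a family $\F$ of claims, we call $X$ \emph{valid} if it violates no claim in $\F$, so supersets of valid sets are valid. If $|A(G)|\ge\ell$ and $X$ does not $\ell$-represent $G$, then some candidate in $A(G)$ lies outside $X$. Hence, $X$ satisfies $\alpha$-EJR exactly when it is valid for the family of \emph{$\alpha$-EJR claims}, namely those in which $G$ is $\alpha\ell$-large and $|A(G)|\ge\ell$.

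A \emph{run over} $Y\subseteq C$ is a sequence of claims $(c_i,G_i,\ell_i)\in\F$ such that, for each $i$, the set $Y\cup\{c_1,\dots,c_{i-1}\}$ violates the $i$-th claim. The candidates of a run are distinct, and in set operations we identify a run with the set of its candidates. Three properties are immediate from the definition.
\begin{itemize}
\item[(R1)] Every subsequence of a run over $Y$ is a run over every subset of $Y$.
\item[(R2)] If $P$ is a run over $Y$ and $Q$ is a run over $Y\cup P$, then the concatenation $PQ$ is a run over $Y$.
\item[(R3)] If a voter $v$ belongs to the groups of some $t\ge1$ claims in a run over $Y$, and the last of these claims has level $\ell$, then $u_v(Y)+t\le\ell$.
\end{itemize}

\paragraph{Connectedness}
A \emph{swap} replaces one member of a committee by a non-member. Two committees are \emph{connected in} a set $\mathcal S$ of committees if one can be turned into the other by swaps without leaving $\mathcal S$. A set of committees is connected in $\mathcal S$ if any two of its members are. For valid subcommittees $X$ and $X'$, we write $X\sim X'$ if every committee containing $X$ is connected to every committee containing $X'$ in the set of valid committees. This relation is symmetric and transitive.

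\begin{lemma}\label{lem:bridge}
If $X$ and $X'$ are valid subcommittees with $|X\cup X'|\le k+1$, then $X\sim X'$, and $2k+1$ swaps suffice.
\end{lemma}
\begin{proof}
Two committees containing the same valid set are joined by at most $k$ swaps that leave this set in place. If $|X\cup X'|\le k$, we pass through a committee containing $X\cup X'$. Otherwise, choose $c\in X\setminus X'$ and $c'\in X'\setminus X$. The committees $(X\cup X')\setminus\{c'\}\supseteq X$ and $(X\cup X')\setminus\{c\}\supseteq X'$ differ by one swap.
\end{proof}

\section{Extended Justified Representation}\label{sec:ejr}

We begin with the lower bound. The construction is that of \citet{DFPS26}, adjusted to cover all $k\ge16$ and both readings of approximate EJR.

\begin{proposition}\label{prop:lower}
For every $k\ge16$, there is an instance with two EJR+ committees that are not connected in the set of committees satisfying $(2-4/\sqrt k,\,2)$-EJR.
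\end{proposition}
\begin{proof}
Let $r=\lfloor\sqrt k\rfloor-1$, so that $k\ge r(r+1)$. The voters form two sets $N_1$ and $N_2$ of sizes $k(r+1)$ and $k$, which gives $q=r+2$. Split $N_1$ into $k$ parts of size $r+1$, and for each part create a \emph{weak} candidate approved by exactly that part. For each choice of $r$ voters from $N_1$ and $r$ voters from $N_2$, create two \emph{strong} candidates approved by exactly these $2r$ voters.

No $2$-large group has a common candidate, and every $1$-large group with a common candidate meets both $N_1$ and $N_2$. Thus, a committee $X$ satisfies EJR+ if $N_X$ contains $N_1$ or $N_2$. Let $W$ consist of the weak candidates, and let $W'$ consist of $k$ strong candidates with $N_2\subseteq N_{W'}$.

Any path from $W$ to $W'$ visits a committee with exactly $r$ strong candidates. At least $r(r+1)-r^2=r$ voters in $N_1$ and at least $k-r^2\ge r$ voters in $N_2$ approve none of its members. Taking $r$ of each, we obtain a group with two common candidates that is not $1$-represented. Its size is $2r=(2-\frac{4}{r+2})q\ge(2-4/\sqrt k)q$.
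\end{proof}

Our first upper bound avoids the question of the order of repairs altogether: after each removal, we recompute all repairs from scratch. With the factor $3$, there is enough room to hold the old and the new repairs simultaneously.

\begin{theorem}\label{thm:three}
For every instance $(A,k)$, the set $\EJR(A,k)$ is connected in $3$-$\EJR(A,k)$. A connecting path of $O(k^2)$ swaps can be computed in polynomial time.
\end{theorem}
\begin{proof}
Let $W\in\EJR(A,k)$ and write $u_v=u_v(W)$. Let $\F_W$ consist of the claims $(c,G,\ell)$ in which $G$ is $2\ell$-large and $u_v\ge\ell$ for all $v\in G$. The committee $W$ is valid for $\F_W$. By Lemma~\ref{lem:spread}, every $3\ell$-large group with $\ell$ common candidates has more than $2\ell q$ members with $u_v\ge\ell$. Therefore, every set that is valid for $\F_W$ satisfies $3$-EJR.

\textbf{Removals:} For $c\in W$, let $\mu(c)=\sum_{v:\,c\in A_v}1/u_v$. These values sum to $|N_W|\le n$. For $0\le s\le k$, obtain $W_s$ from $W$ by removing the first $s$ candidates in a fixed order of nondecreasing $\mu$. The total $\mu$-value of the removed candidates is
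\begin{equation}\label{eq:linear}
\sum_{v\in N_W}\left(1-\frac{u_v(W_s)}{u_v}\right)\le sq.
\end{equation}

\textbf{Repairs:} Starting from $W_s$, repeatedly add the candidate of a violated claim in $\F_W$ of highest level, until none is left. This produces a run $P_s$ over $W_s$ with nonincreasing levels. For each claim $(c,G,\ell)$ in $P_s$, charge $1/\ell$ to every voter in $G$, which collects at least $2q$. If $v$ is charged $t$ times, the last time at level $\ell\le u_v$, then by (R3) she pays at most
\[
\frac t\ell\le 1-\frac{u_v(W_s)}{\ell}\le1-\frac{u_v(W_s)}{u_v}.
\]
Together with \eqref{eq:linear}, this gives $|P_s|\le s/2$.

\textbf{The path:} Each $X_s=W_s\cup P_s$ is a subcommittee satisfying $3$-EJR. We have $X_0=W$, $|X_k|\le k/2$, and
$|X_s\cup X_{s+1}|\le k-s+\frac s2+\frac{s+1}2<k+1$.
A second EJR committee $W'$ gives sets $X'_s$ in the same way, and $|X_k\cup X'_k|\le k$. It remains to apply Lemma~\ref{lem:bridge}, for the family of $3$-EJR claims, along $X_0,\dots,X_k,X'_k,\dots,X'_0$.

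To test whether $X$ violates a claim in $\F_W$ with a given candidate $c\notin X$ and level $\ell$, it suffices to count the voters who approve $c$ and have $u_v(X)<\ell\le u_v$. The construction therefore takes polynomial time.
\end{proof}

With a factor close to $2$, the repairs may occupy almost all vacated seats, so they must be replaced gradually. To prepare for this, fix a family $\F$ of claims and a number $\tau\in(0,1/5]$, and put $\rho=1+\tau$. The \emph{blocks} are the nonempty sets of the form $\{\ell\in[k]\mid\rho^i\le\ell<\rho^{i+1}\}$ with integer $i\ge0$. We name them $I_1,\dots,I_B$, \emph{from the highest levels to the lowest}, and put $h=2B+1$. Since $\ln\rho\ge\tau/(1+\tau)$, we have
\begin{equation}\label{eq:h}
h\le 3+\frac{2\ln k}{\ln\rho}\le 3+\frac{2.4\ln k}{\tau}.
\end{equation}

A run is \emph{ordered} if the indices of the blocks containing its levels are nondecreasing. In an ordered run, every claim preceding a claim of level $\ell$ has level greater than $\ell/\rho$. Let $\Lany(Y)$ and $\Lord(Y)$ be the maximum lengths of a run and of an ordered run over $Y$, respectively. For $b\in[B+1]$, let $L_b(Y)$ be the maximum length of an ordered run over $Y$ with all levels in $I_b\cup\dots\cup I_B$; thus $L_1=\Lord$. By (R1), none of these quantities increases when $Y$ grows.

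We define the \emph{$b$-completions} of a set $Y$ recursively. The only $(B+1)$-completion is the empty run. For $b\le B$, a $b$-completion of $Y$ is a concatenation $DQ$ such that $D$ is a run over $Y$ with all levels in $I_b$, the set $Y\cup D$ violates no claim of $\F$ with level in $I_b$, and $Q$ is a $(b+1)$-completion of $Y\cup D$. A \emph{completion} is a $1$-completion. Every set $Y$ has a completion $P$, which can be found greedily, and $Y\cup P$ is then valid. If $Y$ is itself valid, its only completion is empty.

The next lemma turns a completion of one set into a completion of another, using two spare seats per block.

\begin{lemma}\label{lem:sort}
Let $Y,Y'\subseteq C$, let $b\in[B+1]$, and let $P$ be a $b$-completion of $Y$. There is a finite sequence of candidate sets that starts with $P$, ends with a $b$-completion of $Y'$, and has the following properties:
\begin{itemize}
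\item[(i)] of any two consecutive sets, one contains the other;
\item[(ii)] for each set $Z$ in the sequence, $Y\cup Y'\cup Z$ violates no claim of $\F$ with level in $I_b\cup\dots\cup I_B$;
\item[(iii)] each set $Z$ in the sequence has $|Z|\le L_b(Y\cap Y')+2(B+1-b)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use downward induction on $b$. The case $b=B+1$ is trivial. Let $b\le B$, put $V=Y\cap Y'$, and write $P=D_0Q$ as in the definition of a $b$-completion.

\textbf{Step 1: The block $I_b$.} We treat $D_0$ as a queue and call its claims \emph{old}. Given $D_i$, define $D_{i+1}$ as follows. If $Y'\cup D_i$ violates a claim of $\F$ with level in $I_b$, append one such claim and call it \emph{new}. Otherwise, delete the first old claim, or stop if no old claim remains.

By (R1) and (R2), every $D_i$ is a run over $V$. New claims are never deleted, and each is violated by the union of $Y'$ and the candidates of the earlier new claims. The new claims therefore form a run over $Y'$, so the process stops, say at $D_p$. Then $D_p$ is a run over $Y'$, and $Y'\cup D_p$ violates no claim with level in $I_b$.

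Let $H_i$ consist of the candidates of $D_i$ together with the candidate of the claim deleted most recently before reaching $D_i$, if there is one. If $D_i$ arises by appending, then $H_i\supseteq H_{i-1}$. If it arises by deleting, then $H_i=D_{i-1}\subseteq H_{i-1}$. In both cases, $H_i\supseteq D_{i-1}\cup D_i$. Moreover,
\begin{equation}\label{eq:block}
Y\cup Y'\cup H_i\text{ violates no claim with level in }I_b.
\end{equation}
Indeed, before the first deletion this set contains $Y\cup D_0$. Afterwards it contains $Y'\cup D_j$, where $D_j$ is the queue just before the most recent deletion, and deletions take place only when there is no violation.

\textbf{Step 2: The lower blocks.} Put $Y_{-1}=Y\cup D_0$ and $Y_i=Y'\cup D_i$ for $0\le i\le p$. Note that $Q$ is a $(b+1)$-completion of $Y_{-1}$. For $i=0,\dots,p$ in turn, apply the induction hypothesis to the pair $(Y_{i-1},Y_i)$, starting from $Q$ if $i=0$ and from the completion at which the previous application ended otherwise. For every set $Z$ in the $i$-th of these sequences, output $H_i\cup Z$. At the very end, output $D_pQ'$, where $Q'$ is the final $(b+1)$-completion of $Y_p$.

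The output starts with $P$ and ends with a $b$-completion of $Y'$. Property (i) holds within each application by induction, between applications because $H_{i-1}$ and $H_i$ are nested, and at the end because $D_p\subseteq H_p$. Property (ii) follows from \eqref{eq:block} for the block $I_b$. For the lower blocks it follows by induction, since $Y_{i-1}\cup Y_i\subseteq Y\cup Y'\cup H_i$. The last set satisfies (ii) because it is a $b$-completion of $Y'$.

For (iii), let $D$ be the shorter of $D_{i-1}$ and $D_i$, with $D=D_0$ if $i=0$. Then $|H_i|\le|D|+2$ and $V\cup D\subseteq Y_{i-1}\cap Y_i$. Since $D$ is a run over $V$ with levels in $I_b$, (R2) gives $|D|+L_{b+1}(V\cup D)\le L_b(V)$. Hence,
\[
|H_i\cup Z|\le|D|+2+L_{b+1}(V\cup D)+2(B-b)\le L_b(V)+2(B+1-b).
\]
The last set is contained in its predecessor, so it obeys the same bound.
\end{proof}

At the beginning of a transition there are no spare seats. We create them by making the first repairs in an arbitrary order. This yields the following criterion.

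\begin{lemma}\label{lem:criterion}
Let $W$ be a valid committee, and let $W=W_0\supset W_1\supset\dots\supset W_k=\emptyset$ with $|W_s|=k-s$. Suppose that for some $s_0\in[k]$,
\begin{itemize}
\item[(a)] $\Lany(W_s)\le s$ for all $1\le s\le s_0$;
\item[(b)] $\Lany(W_{s_0})\le s_0-h$;
\item[(c)] $\Lord(W_s)\le s-h$ for all $s_0\le s\le k$.
\end{itemize}
Then $W\sim P^*$ for every completion $P^*$ of the empty set.
\end{lemma}
\begin{proof}
\textbf{Step 1: Unordered repairs.} Let $D_0$ be the empty run. For $s=1,\dots,s_0$, the run $D_{s-1}$ is a run over $W_s$ by (R1). Extend it to a run $D_s$ over $W_s$ such that $X_s=W_s\cup D_s$ is valid, and put $X_0=W$. By (a), we have $|X_s|\le k$ and $|X_{s-1}\cup X_s|\le|W_{s-1}|+|D_s|\le k+1$. Lemma~\ref{lem:bridge} now gives $W\sim X_{s_0}$.

\textbf{Step 2: Ordered repairs.} Call a set $Y$ \emph{roomy} if $|Y|+\Lord(Y)+h\le k$. Suppose that two roomy sets $Y$ and $Y'$ differ in one candidate, and let $P$ be a completion of $Y$. Apply Lemma~\ref{lem:sort} with $b=1$. As $Y\cap Y'$ is roomy, all the resulting sets $Y\cup Y'\cup Z$ are valid and have size at most
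\[
|Y\cap Y'|+1+\Lord(Y\cap Y')+2B\le k.
\]
Consecutive ones are nested. By Lemma~\ref{lem:bridge}, it follows that $Y\cup P\sim Y'\cup P'$ for some completion $P'$ of $Y'$.

Both $X_{s_0}$ and $P^*$ are valid, so their only completions are empty. It therefore suffices to join them by a sequence of roomy sets in which consecutive sets differ in one candidate. We use the following three stretches.
\begin{itemize}
\item The sets $W_{s_0}\cup D$, where $D$ runs through the prefixes of $D_{s_0}$ from longest to shortest. These are roomy by (b), since $|D|+\Lord(W_{s_0}\cup D)\le\Lany(W_{s_0})$ by (R2).
\item The sets $W_{s_0+1},\dots,W_k=\emptyset$, which are roomy by (c).
\item The nonempty prefixes $P$ of $P^*$, from shortest to longest. If the last claim of $P$ has its level in $I_b$, then $P$ violates no claim with level in $I_1\cup\dots\cup I_{b-1}$. Appending any ordered run over $P$ to $P$ thus gives an ordered run over $\emptyset$. Hence, $|P|+\Lord(P)\le\Lord(\emptyset)\le k-h$ by (c).\qedhere
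\end{itemize}
\end{proof}

It remains to find a removal order that controls ordered and unordered runs at the same time. Fix a committee $W$ and write $u_v=u_v(W)$. For $R\subseteq W$ and $1\le j\le u_v$, let
\[
\chi_j(v,R)=\binom{u_v(R)}{j}\Big/\binom{u_v}{j},
\]
which is the probability that a uniformly random $j$-subset of $A_v\cap W$ lies in $R$. For $j>u_v$, let $\chi_j(v,R)=0$. The next lemma is an instance of the method of conditional expectations.

\begin{lemma}\label{lem:order}
For $v\in N_W$ and $j\ge1$, let $\gamma_{v,j}\ge0$ be weights with $\sum_j\gamma_{v,j}\le1$ for each $v$. There are sets $\emptyset=R_0\subset R_1\subset\dots\subset R_k=W$ with $|R_s|=s$ such that, for all $s\in[k]$ and $x=s/k$,
\[
\sum_{v\in N_W}S_v\le x\,|N_W|,\qquad\text{where }S_v=\sum_{j\ge1}\gamma_{v,j}\,x^{1-j}\chi_j(v,R_s).
\]
\end{lemma}
\begin{proof}
For nonempty $R\subseteq W$, let $\Theta(R)=\sum_{v\in N_W}\sum_j\gamma_{v,j}(k/|R|)^j\chi_j(v,R)$. Then $\Theta(W)\le|N_W|$. Suppose that $|R|=s\ge2$, and delete a uniformly random element of $R$. A given $j$-subset of $R$ survives with probability $1-j/s\le(1-1/s)^j$, while the coefficient $(k/|R|)^j$ is multiplied by $(1-1/s)^{-j}$. So $\Theta$ does not increase in expectation, and some deletion does not increase it. Choosing $R_{k-1},\dots,R_1$ in this way gives $\Theta(R_s)\le|N_W|$ for all $s\in[k]$, which is the assertion.
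\end{proof}

Given such sets, we put $W_s=W\setminus R_s$. When $v$ and $s$ are clear from the context, we write $\chi_j=\chi_j(v,R_s)$ and $a=u_v(W_s)$. Note that $\chi_1=1-a/u_v$ for $v\in N_W$.

\begin{lemma}\label{lem:pay}
Consider a run over $W_s$ and a voter $v\in N_W$. Suppose that $v$ is charged only for claims $(c,G,\ell)$ with $v\in G$ and $\ell\le u_v$, and at most $p/\ell$ for each of them. Then she pays at most $p\sum_{j\ge1}\chi_j$ in total. If the run is ordered and her last charge has level $\ell$, then she pays at most $p\rho(1-a/\ell)\le p\rho\chi_1$.
\end{lemma}
\begin{proof}
Let $r=u_v-a$, and suppose that $v$ is charged $t\ge1$ times, the last time at level $\ell$. By (R3), we have $t\le\ell-a\le r$, and every charge has level at least $a+1$. So she pays at most $pr/(a+1)$. To see that $r/(a+1)=\sum_{j\ge1}\chi_j$, order $A_v\cap W$ uniformly at random. Both sides equal the expected number of its members in $R_s$ that precede all of its members in $W_s$.

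In an ordered run, each of her charges is at most $p\rho/\ell$, and the second bound follows from $t\le\ell-a$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every instance $(A,k)$, the set $\EJR(A,k)$ is connected in $(2+\eps)$-$\EJR(A,k)$, where $\eps=7(\ln k/k)^{1/3}$.
\end{theorem}
\begin{proof}
For $k=1$, any two distinct committees differ by one swap. For $\eps\ge1$, Theorem~\ref{thm:three} applies. We may thus assume that $k\ge2$ and $\eps<1$, which forces $\ln k\ge5$. Let $\F$ be the family of $(2+\eps)$-EJR claims, and let $\tau=\eps/6<1/6$, so that $\tau^3k\ge1.58\ln k$. Fix a completion $P^*$ of the empty set. We show that $W\sim P^*$ for every $W\in\EJR(A,k)$ by verifying the conditions of Lemma~\ref{lem:criterion}.

Choose the sets $W_s$ by Lemma~\ref{lem:order} with $\gamma_{v,j}=(1-\tau)\tau^{j-1}$. Then $\chi_1\le S_v/(1-\tau)$ for all $s\in[k]$, and $\sum_j\chi_j\le S_v/(1-\tau)$ whenever $s\le\tau k$.

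For each claim $(c,G,\ell)$ in a run over $W_s$, charge $1/\ell$ to every $v\in G$ with $u_v\ge\ell$. By Lemma~\ref{lem:spread}, this collects at least $(1+\eps)q$ per claim. By Lemma~\ref{lem:pay}, a voter $v\in N_W$ pays at most $\rho S_v/(1-\tau)$, provided that $s\le\tau k$ or the run is ordered. Other voters pay nothing. Since $\sum_vS_v\le sq$, we obtain $\Lany(W_s)\le\lambda s$ for $s\le\tau k$ and $\Lord(W_s)\le\lambda s$ for all $s\in[k]$, where
\[
\lambda=\frac{1+\tau}{(1-\tau)(1+6\tau)}\le\frac{1+\tau}{1+4\tau}\le1-1.8\tau.
\]
Let $s_0=\lfloor\tau k\rfloor\ge1$. For all $s\ge s_0$, we have
\[
s-\lambda s\ge1.8\tau(\tau k-1)\ge\frac{2.8\ln k}{\tau}-0.3\ge3+\frac{2.4\ln k}{\tau}\ge h
\]
by \eqref{eq:h}. Conditions (a)--(c) follow.
\end{proof}

\section{The Exact Factor 2}\label{sec:exact}

In the proof of Theorem~\ref{thm:main}, the spare seats come from the extra $\eps\ell q$ voters in each group. Without these voters, we need another source of savings. We use the fact that, under a slightly stronger hypothesis, a violation of level $\ell\ge2$ involves many voters who initially had well over $\ell$ representatives. Such voters must have lost several representatives, which is rare under a good removal order, so we can afford to charge them more. We make no attempt to optimize the constants.

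\begin{theorem}\label{thm:exact}
Let $0<\eps\le1/2$, and let $(A,k)$ be an instance with $k\ge2$ and $k/\ln k\ge10^9/\eps^3$.
\begin{itemize}
\item[(1)] Any two EJR committees are connected in the set of committees that satisfy both $2$-JR and $(2,1+\eps)$-EJR.
\item[(2)] Any two EJR+ committees are connected in $2$-$\EJR(A,k)$.
\end{itemize}
\end{theorem}
\begin{proof}
For (1), let $\F$ consist of the $2$-EJR claims $(c,G,\ell)$ with $\ell=1$ or $|A(G)|\ge(1+\eps)\ell$, and let $W$ be an EJR committee. For (2), let $\F$ consist of all $2$-EJR claims, and let $W$ be an EJR+ committee. As before, it suffices to verify the conditions of Lemma~\ref{lem:criterion} for $W$. Put $\eta=\eps/8$ and $\tau=\eta/100$. Then $\eta\le1/16$ and $\tau^3k\ge1.95\ln k$.

We use two charging schemes, indexed by $\theta\in\{0,\tau\}$. For a claim $(c,G,\ell)$, each $v\in G$ is charged $p/\ell$, where
\[
p=\begin{cases}
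\theta&\text{if }\ell=1\text{ and }u_v=0,\\
1-\theta&\text{if }\ell=1\text{ and }u_v\ge1,\\
0&\text{if }\ell\ge2\text{ and }u_v<\ell,\\
1-\eta&\text{if }\ell\ge2\text{ and }\ell\le u_v<(1+\eps)\ell,\\
1+2\eta&\text{if }\ell\ge2\text{ and }u_v\ge(1+\eps)\ell.
\end{cases}
\]

\textbf{Step 1: Every claim collects at least $q$.} By Lemma~\ref{lem:spread}, more than $\ell q$ voters in $G$ have $u_v\ge\ell$. For $\ell=1$, the claim thus collects at least $\theta\cdot2q+(1-2\theta)q=q$.

Now let $\ell\ge2$ and $j=\lceil(1+\eps)\ell\rceil$, so that $j\le\lceil3\ell/2\rceil\le5\ell/3$. In case (1), and in case (2) with $A(G)\not\subseteq W$, Lemma~\ref{lem:spread} shows that at least $(2\ell-j)q\ge\ell q/3$ voters in $G$ have $u_v\ge j$. The claim then collects at least $(1-\eta)q+3\eta\cdot q/3=q$. In case (2) with $A(G)\subseteq W$, all voters in $G$ have $u_v\ge\ell$, and the claim collects at least $2(1-\eta)q\ge q$.

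\textbf{Step 2: Individual payments.} Consider a run over $W_s$. By (R3), a voter is charged at level $1$ at most once, and only if $a=0$. So a voter with $u_v=0$ pays at most $\theta$, and a voter with $u_v=1$ pays at most $(1-\theta)\chi_1$. We claim that a voter with $u_v\ge2$ pays at most
\begin{equation}\label{eq:any}
(1-\eta)\chi_1+2\sum_{j\ge2}\chi_j,
\end{equation}
and that, if the run is ordered, she pays at most
\begin{equation}\label{eq:ord}
\rho\big((1-\eta)\chi_1+\eta\chi_2\big)\ \text{ if }u_v=2,\qquad
\rho\big((1-\eta)\chi_1+3\eta\chi_3\big)\ \text{ if }u_v\ge3.
\end{equation}
If all her charges have $p\le1-\eta$, both bounds follow from Lemma~\ref{lem:pay}. Otherwise, one of the following cases applies.

\textbf{Case 1:} $a=0$. Then $\chi_j=1$ for all $j\le u_v$. Lemma~\ref{lem:pay} gives \eqref{eq:ord}, since $p\le1$ if $u_v=2$ and $p\le1+2\eta$ in general.

\textbf{Case 2:} $a>0$, and she is charged at a level $\ell_0\ge2$ with $a<\ell_0\le u_v/(1+\eps)$. In particular, $u_v\ge3$. Put $t=a/u_v$. In an ordered run, her last charge has level at most $\rho\ell_0\le\rho u_v/(1+8\eta)$. By Lemma~\ref{lem:pay} and $\rho\le1+2\eta$, she pays at most
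\[
\rho(1+2\eta)\left(1-\frac{(1+8\eta)t}{\rho}\right)\le\rho\big(1+2\eta-(1+8\eta)t\big)=\rho\big((1-\eta)(1-t)+3\eta(1-3t)\big).
\]
We have $\chi_1=1-t$, and $\chi_3\ge1-3t$ by the union bound. This proves \eqref{eq:ord}.

In both cases, $\chi_2\ge\frac{\eps}{1+\eps}\chi_1$. This is clear in Case~1, and in Case~2 it follows from
$\chi_2/\chi_1=\frac{u_v-a-1}{u_v-1}\ge\frac{u_v-\ell_0}{u_v}$.
Hence, $3\eta\chi_1\le\frac38(1+\eps)\chi_2\le\frac9{16}\chi_2$. By Lemma~\ref{lem:pay}, in any run she pays at most
\[
(1+2\eta)\sum_{j\ge1}\chi_j\le(1-\eta)\chi_1+\left(\frac9{16}+1+2\eta\right)\sum_{j\ge2}\chi_j,
\]
which proves \eqref{eq:any}.

\textbf{Step 3: The removal order.} We apply Lemma~\ref{lem:order} with the following weights. If $u_v=1$, let $\gamma_{v,1}=1$ and let all other weights be zero. If $u_v\ge2$, let $\gamma_{v,j}=(1+3\tau)\beta_j$, where
\[
\beta_1=1-\eta,\qquad\beta_j=2(3\tau)^{j-1}+\begin{cases}0.9\eta&\text{if }j=\min\{u_v,3\},\\0&\text{otherwise}\end{cases}\quad\text{for }j\ge2.
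\]
These weights are admissible, because $\sum_j\beta_j=1-10\tau+\frac{6\tau}{1-3\tau}\le1-3\tau$.

Let $x=s/k$. If $x\le3\tau$, then \eqref{eq:any} is at most $S_v/(1+3\tau)$. If $x\le0.54$, then $0.9/x\ge1$ and $0.9/x^2\ge3$, so \eqref{eq:ord} is at most $\rho S_v/(1+3\tau)$. Note that $\rho/(1+3\tau)\le1-\tau\le1-\theta$, and that $S_v=\chi_1$ if $u_v=1$. Thus, in any run with $x\le3\tau$, and in any ordered run with $x\le0.54$, each $v\in N_W$ pays at most $(1-\theta)S_v$. The total payment in such a run is at most
\[
(1-\theta)x|N_W|+\theta(n-|N_W|).
\]
For $\theta=0$, this is at most $xn=sq$. For $\theta=\tau$ and $x\ge2\tau$, it is at most $(1-\tau)sq$.

Let $s_0=\lfloor3\tau k\rfloor$; since $\tau k\ge1$, we have $s_0\ge2\tau k$. By Step~1, we conclude that $\Lany(W_s)\le s$ for $s\le s_0$, that $\Lany(W_{s_0})\le(1-\tau)s_0$, and that $\Lord(W_s)\le(1-\tau)s$ for $s_0\le s\le0.54k$.

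For $s>0.54k$, we instead charge $1/\ell$ to every member of $G$. Each claim then collects at least $2q$, and by (R3), each voter pays at most $\rho$ in an ordered run. So $\Lord(W_s)\le\rho k/2\le(1-\tau)s$ in this range as well. Finally, \eqref{eq:h} gives
\[
\tau s_0\ge2\tau^2k\ge\frac{3.9\ln k}{\tau}\ge h,
\]
and conditions (a)--(c) of Lemma~\ref{lem:criterion} follow.
\end{proof}

Proportional Approval Voting (PAV), the Method of Equal Shares (MES), and GJCR all satisfy EJR+ \citep{BrPe23}. Taking $\eps=1/2$ therefore gives the following.

\begin{corollary}\label{cor:exact}
Let $k\ge10^{12}$. Any two EJR committees are connected in the set of committees satisfying $(2,2)$-EJR. Any two committees returned by PAV, MES, or GJCR, possibly by different rules, are connected in $2$-$\EJR(A,k)$.
\end{corollary}

By Proposition~\ref{prop:lower}, the factor $2$ on the group size cannot be replaced by a smaller constant in either part of Theorem~\ref{thm:exact}. Our arguments do not cover groups that have both nearly the minimum size and nearly the minimum number of common candidates when the given committees satisfy only EJR. They also do not give the exact factor for small $k$. The following question thus remains.

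\begin{openq}
Is $\EJR(A,k)$ connected in $2$-$\EJR(A,k)$ for every instance $(A,k)$?
\end{openq}

\section{Conclusion and Future Directions}

We have shown that reconfiguring EJR committees costs a factor of at most $3$ for every committee size, and that the optimal factor tends to $2$ as the committee size grows. Asymptotically, EJR can therefore be preserved as well as JR. For large committees, the factor $2$ itself is attainable between EJR+ committees, and between arbitrary EJR committees under a slightly stronger cohesiveness requirement.

Apart from the open question above, our results raise an algorithmic issue. The recursion in Lemma~\ref{lem:sort} comes with no polynomial bound on the number of swaps, and we do not know whether paths of polynomial length exist for factors close to $2$. It would also be interesting to reduce the number of spare seats that this lemma uses, since any substantial reduction would improve the error term in Theorem~\ref{thm:main}.

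\end{document}
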